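\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\title{Fano Manifolds with a Smooth Anticanonical Divisor Remain Ricci-Positive under Connected Sums with Cores and Blow-Ups of Small Centres}
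\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a surgery-type theorem for positive Ricci curvature which applies to the metrics produced by Yau's theorem. Let $X$ be a Fano manifold of complex dimension $d$ with a smooth anticanonical divisor $D$. Then
\[
X\,\#\,K_1\,\#\cdots\#\,K_l
\]
admits a metric with $\Ric>0$ for all manifolds $K_i$ with core metrics, for example projective spaces and products of spheres. The same holds for the blow-up of $X$ along any complex submanifold of $D$, and along any complex or symplectic submanifold of $X$ of real dimension at most $d-2$. More generally, a core can be inserted fibrewise along any smooth submanifold of codimension at least $3$ that is isotopic into $D$. No symmetry or bundle structure of $X$ is assumed, and no curvature condition is imposed on the submanifold.

The proof uses Ricci-positive orbifold metrics with cone angle $2\pi/m$ along $D$. After the cone angle is smoothed, small normal spheres of the submanifold retain only about $1/m$ of their Euclidean volume. They can be made round at constant volume, and for large $m$ the resulting boundary is flat enough to receive any core.
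\end{abstract}


\section{Introduction}

The following question is open; see \cite[Question~1.1]{Reiser} and the discussion there.
\begin{quote}\small
Suppose that two closed $n$-manifolds admit metrics of positive Ricci curvature and that one of them is simply connected. Does their connected sum admit such a metric?
\end{quote}
It is the first case of the problem of finding a surgery theory for positive Ricci curvature. For positive scalar curvature, surgery \cite{GromovLawson} turns computations in bordism into a classification of simply connected manifolds \cite{Stolz}. For positive Ricci curvature, G.~H\"ohn and P.~H\"ohn \cite{HH} recently carried out the rational Spin bordism computation: the kernel of the $\Ahat$-genus is generated by Fano complete intersections of quadrics. They point out that no comparable surgery theory is available. In particular, one would like to know which cut-and-paste operations can be performed on such Fano generators.

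\smallskip
Ricci-positive manifolds with complicated topology have two main sources. One is Yau's theorem \cite{Yau}, which applies to all Fano manifolds but gives no description of the metric. The other is gluing, as developed by Sha and Yang \cite{ShaYang}, Perelman \cite{Perelman}, Burdick \cite{Burdick} and Reiser \cite{ReiserSurgery,Reiser}. Their theorems require a region of a prescribed shape, such as a round hemisphere or a thin sphere with a wide normal disc. Such regions have been found in space forms, projective spaces, fibre bundles and plumbings, where the metric can be written down. For instance, one may add manifolds with core metrics to another such manifold or to certain spherical space forms \cite{Burdick}. To our knowledge, no result of this kind has been available for a general Fano hypersurface. The purpose of this paper is to make gluing applicable to Fano manifolds.

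\medskip
All manifolds are smooth, and second fundamental forms are taken with respect to the outward normal. Let $H\subset O(q)$ be a closed subgroup. An \emph{$H$-cap} is a compact connected Riemannian $q$-manifold $C$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\Ric>0$;
\item $\partial C$ is the round unit sphere $S^{q-1}$, and its least principal curvature $\lambda(C)$ is positive;
\item the linear action of $H$ on $\partial C$ extends to an isometric action on $C$.
\end{enumerate}
A closed manifold $K$ has a \emph{core metric} in the sense of \cite{Burdick} if the complement of an open disc in $K$ is a cap for the trivial group.

Let $Z\subset M$ be a closed connected submanifold whose normal bundle is given in the form $\nu=P\times_H\R^q$, and let $C$ be an $H$-cap. Set
\[
M[Z,C]:=\bigl(M\setminus \operatorname{int}D(\nu)\bigr)\cup_{S(\nu)}\bigl(P\times_H C\bigr).
\]
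For pairwise disjoint submanifolds $Z_1,\ldots,Z_l$, which we call \emph{centres}, we write $M[Z_\bullet,C_\bullet]$ for the result of all $l$ operations. If $Z$ is a point, the operation is a connected sum. If $H=U(q/2)$ and $C$ is the tautological disc bundle over $\CP^{q/2-1}$, it is the blow-up along $Z$.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold of complex dimension $d\ge 2$, and let $D\subset X$ be a nonempty smooth divisor such that $-(K_X+D)$ is nef. Let $Z_1,\ldots,Z_l\subset X$ be centres of real codimension at least $3$ with caps $C_1,\ldots,C_l$. If the union of the centres is isotopic into $D$, then
\[
X[Z_\bullet,C_\bullet]
\]
admits a metric with $\Ric>0$. The isotopy exists whenever $D$ is ample and $\dim_\R Z_i\le d-2$ for all $i$.
\end{theorem}

A smooth anticanonical divisor satisfies all hypotheses on $D$. By Bertini's theorem one exists whenever $|-K_X|$ is base point free. This covers all Fano complete intersections, among them the generators in \cite{HH}, as well as all flag manifolds and toric Fano manifolds. It also exists on every Fano threefold \cite{Shokurov}.

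\begin{corollary}\label{cor:main}
Let $X$ and $D$ be as in Theorem~\ref{thm:main}. The following manifolds admit metrics with $\Ric>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X\#K_1\#\cdots\#K_l$, for any manifolds $K_i$ with core metrics and any choice of orientations.
\item The blow-up of $X$ along any disjoint union of complex submanifolds of $D$ of positive codimension in $D$.
\item If $D$ is ample, the blow-up of $X$ along any disjoint union of complex or symplectic submanifolds of real dimension at most $d-2$.
\item $M\#\,k(S^d\times S^d)$ for all large $k$, if $M$ is a closed manifold with the same normal $(d-1)$-type as $X$ and the two have bordant normal $(d-1)$-smoothings.
\end{enumerate}
\end{corollary}

Part (a) answers the question above when one summand is such a Fano manifold and the other has a core metric. Part (d) says that, after stabilization, positive Ricci curvature spreads from $X$ to its whole bordism class over the normal type. Part (c) applies to McDuff's non-K\"ahler symplectic manifolds \cite{McDuff}, obtained by blowing up $\CP^d$, $d\ge 6$, along the Kodaira--Thurston manifold. The results cannot come from K\"ahler metrics, since there are only finitely many diffeomorphism types of Fano manifolds in each dimension \cite{KMM}.

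The theorem does not settle the question in full, because the second summand must have a core metric. Nor does it cover surgery on homotopically essential spheres. The classification of simply connected Ricci-positive manifolds remains open.

\medskip
The only property of Fano manifolds that we use is isolated in the next statement. If $D\subset M$ is a closed submanifold of codimension $2$ with oriented normal bundle, let $M_m$ be the orbifold with underlying space $M$ and isotropy group $\Z/m$ along $D$; see Section~\ref{sec:orbifolds}.

\begin{theorem}\label{thm:orbifold}
Let $M$ be a closed manifold and $m\ge 5$, and suppose that $M_m$ admits a metric with $\Ric>0$. Let $Z_1,\ldots,Z_l\subset D$ be centres of codimensions $q_i\ge 3$ in $M$, with caps satisfying
\[
\lambda(C_i)>m^{-1/(q_i-1)}.
\]
Then $M[Z_\bullet,C_\bullet]$ admits a metric with $\Ric>0$.
\end{theorem}

This also applies outside complex geometry. For example, let $B$ be any closed Ricci-positive manifold and $k\ge2$. The product of $B$ with the round orbifold $S^k/(\Z/m)$ shows that cores can be inserted into $B\times S^k$ along every submanifold of $B\times S^{k-2}$ of positive codimension.

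\smallskip
The proof has four steps. We first deform the orbifold metric near a centre $Z$ into a model with a cone singularity along $Z$. Its Ricci curvature is large enough to dominate the curvature and the second fundamental form of $Z$. Next we remove the orbifold locus by lengthening the circles around $D$. The link of the cone becomes a smooth sphere with about $1/m$ of the standard volume. We then deform this link at constant volume into a small round sphere, and finally glue in the caps.

Several ingredients are taken from earlier work. Attaching a convex core to an almost totally geodesic round boundary is Perelman's idea \cite{Perelman}. Varying the link of a cone slowly, with fixed volume form, is due to Colding and Naber \cite{ColdingNaber}. Hupp, Naber and Wang \cite{HNW} create very sharp cone points for the same purpose, with the help of an additional collapsed factor $S^2$. Ricci-positive resolutions of orbifold singularities in toric examples appear in \cite{BM}. That Fano manifolds collapse as the cone angle along an anticanonical divisor tends to zero is known from the work of Biquard and Guenancia \cite{BG}. We need none of their asymptotic analysis, since a single value of $m$ suffices.


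\section{Geometric background}

We collect the results that will be quoted and fix the curvature formulas. The one deep input is Yau's theorem for orbifolds.

\subsection{Gluing}

\begin{proposition}[Perelman \cite{Perelman}; see {\cite[Theorem~A]{ReiserWraith}}]\label{prop:glue}
Let $M_1$ and $M_2$ be compact Riemannian manifolds with $\Ric>0$, and let $\phi:\partial M_1\to\partial M_2$ be an isometry such that $\II_1+\phi^*\II_2$ is positive definite. Then $M_1\cup_\phi M_2$ admits a metric with $\Ric>0$.
\end{proposition}

\subsection{Caps}

\begin{proposition}[\cite{Perelman,Burdick,Reiser}]\label{prop:caps}
The manifolds $\CP^k$, $\HP^k$, $\mathbb{OP}^2$ and $S^a\times S^b$ with $a,b\ge2$ have core metrics. For $k\ge 2$, the tautological disc bundle over $\CP^{k-1}$ is a $U(k)$-cap.
\end{proposition}

For projective spaces this is \cite[Theorem~C]{Burdick}, and for products of spheres it follows from \cite[Theorem~B]{Reiser}. Burdick's metric on the complement of a disc in $\CP^k$ is obtained by scaling the vertical and horizontal parts of the Hopf fibration $S^{2k-1}\to\CP^{k-1}$ by functions of the radius. It is therefore $U(k)$-invariant, which gives the last assertion.

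\subsection{Fano manifolds and small cone angles}\label{sec:orbifolds}

Let $D\subset M$ be a closed submanifold of codimension $2$ with oriented normal bundle $N$. We regard $N$ as a Hermitian line bundle and fix a tubular neighbourhood. The orbifold $M_m$ agrees with $M$ away from $D$. Near $D$ its charts are, in local unitary trivializations of $N$,
\[
(y,\zeta)\longmapsto \bigl(y,\,|\zeta|^{1-m}\zeta^m\bigr),\qquad y\in D,\ \zeta\in\C,
\]
with $\Z/m$ acting on $\zeta$ by rotations. Rotation of $N$ defines a circle action near $D$. Calculations on $M_m$ are always made in these charts.

\begin{proposition}\label{prop:fano}
Let $X$ be a Fano manifold and $D$ a smooth divisor with $-(K_X+D)$ nef. Then $X_m$ admits a metric with $\Ric>0$ for every $m\ge 2$.
\end{proposition}

\begin{proof}
Let $s$ be a section of $\mathcal O(D)$ which defines $D$. In holomorphic coordinates with $s=z_d$, the charts $(z',\zeta)\mapsto(z',\zeta^m)$ define a complex orbifold. A tubular neighbourhood in which $s$ is the fibre coordinate identifies it, after a radial reparametrization, with $X_m$. Its first Chern class is that of
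\[
-K_X-\Bigl(1-\frac1m\Bigr)D
=\frac1m(-K_X)+\Bigl(1-\frac1m\Bigr)\bigl(-(K_X+D)\bigr),
\]
and this $\mathbb Q$-divisor is ample. Choose a K\"ahler form $\omega$ on $X$ in the class $2\pi c_1(X_m)$ and a Hermitian metric on $\mathcal O(D)$. The function $|s|^{2/m}$ is smooth in the orbifold charts, where it is $|\zeta|^2$ times a positive function. Hence
\[
\omega+\eps\sqrt{-1}\,\partial\bar\partial|s|^{2/m}
\]
is an orbifold K\"ahler form for small $\eps>0$. On a compact K\"ahler orbifold, every closed real $(1,1)$-form representing $2\pi c_1$ is the Ricci form of a K\"ahler metric; this is Yau's theorem \cite{Yau} in the form proved in \cite{Faulk}. Apply it to the positive form just constructed.
\end{proof}

\subsection{Curvature formulas}

We use three standard formulas; see \cite[Chapters~1 and~9]{Besse}.

For a metric $dr^2+g_r$, let $S=\frac12g_r^{-1}\partial_rg_r$ be the shape operator of the level sets. Then
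\begin{equation}\label{eq:levels}
\begin{gathered}
\Ric(\partial_r,\partial_r)=-\tr S'-\tr S^2,\qquad
\Ric(\partial_r,\cdot)=\dv S-d\tr S,\\
\Ric|_{\partial_r^\perp}=\Ric(g_r)-S'-(\tr S)S .
\end{gathered}
\end{equation}

Let $P\to Z$ be a principal $G$-bundle with a connection over a closed Riemannian manifold, and let $\gamma$ be a $G$-invariant metric on $F$. We write $f^2\gamma+b^2g_Z$ for the connection metric on $P\times_GF$ with fibres $f^2\gamma$ and base $b^2g_Z$. Its fibres are totally geodesic. For constants $0<f\le1$ and $\frac12\le b\le 1$, O'Neill's formulas give
\begin{equation}\label{eq:oneill}
\Ric(f^2\gamma+b^2g_Z)=\bigl(\Ric(f^2\gamma)\oplus 0\bigr)+O(1).
\end{equation}
The error consists of $\Ric(b^2g_Z)$ and of terms in the $A$-tensor and its horizontal divergence. The latter two tensors take values in the Killing fields of $G$. So the error depends on $\gamma$ only through an upper bound for the lengths of these fields.

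Finally, write a metric which is invariant under a free circle action as $\check g+\Phi^2\vartheta^2$. Here $\check g$ is the quotient metric, $\vartheta$ the connection form and $\Omega=d\vartheta$. For horizontal vectors $U,V$ and the unit vertical vector $e$,
\begin{equation}\label{eq:circle}
\begin{gathered}
\Ric(U,V)=\Ric_{\check g}(U,V)-\frac{\Hess\Phi(U,V)}{\Phi}-\frac{\Phi^2}{2}\langle\iota_U\Omega,\iota_V\Omega\rangle,\\
\Ric(e,e)=-\frac{\Delta\Phi}{\Phi}+\frac{\Phi^2}{4}|\Omega|^2,\qquad
|\Ric(U,e)|=\frac{|\dv(\Phi^3\Omega)(U)|}{2\Phi^2}.
\end{gathered}
\end{equation}


\section{Proof of the Theorems}

We first prove Theorem~\ref{thm:orbifold}. To keep the notation short we treat one centre $Z\subset D$ with cap $C$. All steps except that of Section~\ref{sec:smoothing} take place in an arbitrarily small neighbourhood of $Z$, and that step works for any finite number of centres at once.

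\subsection{The model metrics}\label{sec:model}

Let $g$ be a Ricci-positive metric on $M_m$, and put $n=\dim M$ and $p=\dim Z=n-q$. The normal bundle of $Z$ splits as
\[
\nu=\nu_0\oplus N|_Z,
\]
where $\nu_0$ is the normal bundle in $D$. The normal connection of $g$ commutes with $\Z/m$. It is therefore a connection with structure group
\[
G=O(q-2)\times U(1).
\]
Choose a tubular neighbourhood of $Z$ which is the product of one in $D$ with the fibres of $N$. By the uniqueness of tubular neighbourhoods, we may pull $g$ back by a diffeomorphism of $M_m$ and assume that this neighbourhood is given by the normal exponential map. Let $r$ be the distance from $Z$ and $g_Z$ the induced metric on $Z$.

For a positive function $w$ of $t\in[0,\pi/2]$, consider the $G$-invariant metric
\[
\gamma^w=dt^2+\cos^2t\;ds_{q-3}^2+\Bigl(\frac wm\Bigr)^2\sin^2t\;d\theta^2,\qquad \theta\in\R/2\pi\Z,
\]
on the unit sphere of $\R^{q-2}\times\C$. The set $t=0$ corresponds to $D$. For $w\equiv m$ we get the round metric $ds_{q-1}^2$, and for $w\equiv1$ the round orbifold $S^{q-1}/(\Z/m)$.

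For small $r$ and a parameter $\delta>0$, put
\[
L=\log\frac1r,\qquad u=L^{-1/2},\qquad \sigma=r\,u'=\tfrac12L^{-3/2},
\]
\[
f=r\,(1-\delta-\delta u),\qquad b=1-\frac{\delta}{n}\,u .
\]
A $G$-invariant metric $\gamma$ on $S^{q-1}$ determines the \emph{model metric}
\[
h[\gamma]=dr^2+f^2\gamma+b^2g_Z
\]
on a punctured neighbourhood of $Z$. We call $\gamma$ its link. Let $W[\gamma]$ be the Ricci tensor of the warped product $dr^2+f^2\gamma+b^2g_{\R^p}$. It is block diagonal, and we regard it as a tensor on the punctured neighbourhood by using the horizontal directions in place of $\R^p$.

\begin{lemma}\label{lem:model}
There are $\delta_0,r_0>0$, depending only on $n$, with the following property. If $\delta\le\delta_0$, $r\le r_0$ and $\Ric(\gamma)\ge(q-2)(1-\delta)\gamma$, then
\[
W[\gamma]\ge\frac{\delta\sigma}{2n\,r^2},
\qquad\text{and}\qquad
W[\gamma]\ge\frac{\delta}{2r^2}\quad\text{in the directions of the link.}
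\]
Moreover $\Ric(h[\gamma])=W[\gamma]+O(1)$ as $r\to0$, uniformly in $\delta$ and in all $\gamma\le ds_{q-1}^2$.
\end{lemma}

\begin{proof}
Write $\ast$ for terms of size $O(\delta)+O(1/L)$. Since $r\sigma'=O(\sigma/L)$, we have
\[
0<f'\le1-\delta,\qquad \frac{f'}f=\frac{1+\ast}{r},\qquad
-\frac{f''}{f}=\frac{\delta\sigma}{r^2}(1+\ast),
\]
\[
\frac{b'}{b}=-\frac{\delta\sigma}{n\,r}(1+\ast),\qquad
\frac{b''}{b}=\frac{\delta\sigma}{n\,r^2}(1+\ast).
\]
In the radial direction $W[\gamma]$ equals
\[
-(q-1)\frac{f''}f-p\,\frac{b''}b=\frac{\delta\sigma}{r^2}\Bigl(q-1-\frac pn+\ast\Bigr).
\]
In the directions of $Z$ it equals
\[
-\frac{b''}{b}-(p-1)\Bigl(\frac{b'}b\Bigr)^2-(q-1)\frac{f'b'}{fb}=\frac{\delta\sigma}{n\,r^2}\,(q-2+\ast).
\]
In the directions of the link it is at least
\[
(q-2)\,\frac{1-\delta-f'^2}{f^2}-\frac{f''}{f}-p\,\frac{f'b'}{fb}\ \ge\ \frac{(q-2)\,\delta(1-\delta)}{r^2}.
\]
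As $q\ge3$, the two inequalities follow.

The shape operator of the level sets of $h[\gamma]$ is $f'/f$ on vertical and $b'/b$ on horizontal vectors. It is divergence free, because the fibres are totally geodesic and the $A$-tensor is skew. The last assertion now follows from \eqref{eq:levels} and \eqref{eq:oneill}.
\end{proof}

We shall compare metrics \emph{at scale $r$}. Take normal coordinates $y$ at a point of $Z$, a frame of $\nu$ which is parallel along radial geodesics, and the corresponding fibre coordinates $v$. Dilate the region $|y|\le r$, $r/2\le|v|\le2r$ by the factor $1/r$ and multiply all metrics by $r^{-2}$. We say that two tensors differ by $O(r^j)$ at scale $r$ if their difference in these charts is $O(r^j)$ in the $C^2$-norm. The Ricci tensor is a smooth function of the $2$-jet of the metric. So if two metrics are uniformly bounded and nondegenerate in these charts and differ by $O(r)$ at scale $r$, then their Ricci tensors, in the original scale, differ by $O(1/r)$. The point of Lemma~\ref{lem:model} is that
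\begin{equation}\label{eq:margin}
\frac1r=o\Bigl(\frac{\sigma}{r^2}\Bigr)\qquad\text{as }r\to0 .
\end{equation}

\subsection{A cone along the centre}

\begin{proposition}\label{prop:cone}
There is a $\delta\in(0,\delta_0]$ such that, for all sufficiently small $r_1>0$, the orbifold $M_m\setminus Z$ has a metric with $\Ric>0$ which equals $h[\gamma^1]$ for $r\le r_1$.
\end{proposition}

\begin{proof}
Let $g_0=dr^2+r^2\gamma^1+g_Z$. In the orbifold charts and at scale $r$, the metric $g$ differs from the Euclidean metric $g_{\rm eu}$ by $O(r)$, and $g_0$ differs from it by $O(r^2)$.

Let $T$ be the field of endomorphisms which is $1$ on $\partial_r$, is $f/r$ on the tangent spaces of the links, and is $b$ on the horizontal spaces. For a metric $k$ put $k^T=k(T\cdot,T\cdot)$. Then $g_0^T=h[\gamma^1]$. Let $T_0$ be defined in the same way from the trivial connection of a chart. At scale $r$,
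\[
T-1=O(\delta),\qquad T-T_0=O(\delta r^2),
\]
with constants independent of $\delta$.

The expression $R(k,T)=\Ric(k^T)-\Ric(k)$ is a smooth function of the $2$-jets of $k$ and $T$, and it vanishes for $T=1$. Its derivative with respect to $k$ is therefore $O(\delta)$. Hence $R(g,T)-R(g_{\rm eu},T_0)=O(\delta r)$ in the dilated chart. Since $R(g_{\rm eu},T_0)=W[\gamma^1]$, we get in the original scale
\[
\Ric(g^T)=\Ric(g)+W[\gamma^1]+O(\delta/r).
\]
By Lemma~\ref{lem:model} and \eqref{eq:margin}, there is a radius $r_*$, \emph{independent of $\delta$}, such that $\Ric(g^T)>0$ for $0<r\le r_*$. Cut $T$ off to the identity on $r_*\le r\le2r_*$. On this fixed shell the resulting metric tends to $g$ in $C^2$ as $\delta\to0$. So for small $\delta$ we obtain a Ricci-positive metric on $M_m\setminus Z$. We fix such a $\delta$.

Now let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $r\le2r_1<r_*$ replace $g^T$ by
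\[
\bigl(g_0+\chi(r/r_1)(g-g_0)\bigr)^T .
\]
At scale $r$ this differs from $h[\gamma^1]$ by $O(r)$, uniformly in $r_1$. Its Ricci tensor is thus $W[\gamma^1]+O(1/r)$, which is positive once $r_1$ is small.
\end{proof}

We fix $r_1$ so small that, in addition, Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:uniform}
\Ric(h[\gamma])>0\quad\text{on }\{r\le r_1\}
\qquad\text{whenever}\qquad
\gamma\le ds_{q-1}^2,\quad \Ric(\gamma)\ge(q-2)(1-\delta)\gamma .
\end{equation}

\subsection{Removing the orbifold locus}\label{sec:smoothing}

For $\eps>0$, call a smooth function $w:[0,\infty)\to[1,m]$ \emph{$\eps$-admissible} if $w=m$ near $0$, $w$ is constant on $[\eps,\infty)$, and
\[
|t\,w'|\le\eps\,w,\qquad (tw)''\le\eps\,tw .
\]
A convex combination of an $\eps$-admissible function with the constant $m$ is again $\eps$-admissible.

\begin{lemma}\label{lem:w}
For every $\eps\in(0,1)$ there is an $\eps$-admissible function with $w=1$ on $[\eps,\infty)$.
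\end{lemma}

\begin{proof}
Let $t_*$ be the point at which $t^{1-\eps/2}$ has derivative $1$. Put $\psi_0(t)=\min(mt,t^{1-\eps/2})$ for $t\le t_*$, and continue $\psi_0$ linearly with slope $1$. Choose a smooth compactly supported function $k\ge0$ on $(0,\infty)$ with $\int s\,k(s)\,ds=1$, and put $\psi(t)=\int\psi_0(st)k(s)\,ds$. Then $\psi$ is smooth and concave. It equals $mt$ near $0$ and $t+c$ for large $t$, where $c>0$, and
\[
t\le\psi\le mt,\qquad (1-\eps/2)\,\psi\le t\psi'\le\psi .
\]
Let $\chi$ be a cut-off function equal to $1$ on $[0,\eps/2]$ and to $0$ on $[\eps,\infty)$, and set
\[
w(t)=1+\chi(t)\Bigl(\frac{\kappa\,\psi(t/\kappa)}{t}-1\Bigr).
\]
The required inequalities hold on $[0,\eps/2]$ for every $\kappa>0$. On $[\eps/2,\eps]$ we have $w=1+c\kappa\chi/t$ for small $\kappa$, which tends to $1$ in $C^2$ as $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $k$ be an orbifold metric, defined near a compact subset of $D$ and invariant under the circle action. Let $t$ be the product of $|\zeta|$ with a smooth positive invariant function. For an $\eps$-admissible $w$, let $k_w$ be obtained from $k$ by multiplying the lengths of the circle orbits by $w(t)$, leaving their orthogonal complements unchanged.

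Then $k_w$ is a smooth metric on the underlying manifold. There is a constant $c$, independent of $\eps$ and $w$, such that for small $\eps$ the least Ricci eigenvalue of $k_w$ is at least that of $k$ minus $c\,\eps$ at each point with $t\le\eps$ over the compact set.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $D$. In Fermi coordinates, which are equivariant,
\[
k=\check k+\Phi^2\vartheta^2,\qquad \check k=d\rho^2+k_\rho,\qquad \vartheta=d\theta+A_\rho .
\]
Here $k_\rho$, $A_\rho$ and $\Phi/\rho$ are smooth functions of $y\in D$ and $\rho^2$, and $\Phi/\rho=1/m$ at $\rho=0$. The same conditions with $1$ in place of $1/m$ characterize smooth invariant metrics on the manifold. The metric $k_w$ arises by replacing $\Phi$ with $w\Phi$, and $w=m$ near $D$. Thus $k_w$ is smooth.

We compare the formulas \eqref{eq:circle} for $\Phi$ and $w\Phi$. Both functions are $O(\rho)$, and their gradients are of the form $O(1)\,\partial_\rho+O(\rho)$. Moreover $\Omega$ and $\dv\Omega$ are bounded, and $\iota_{\partial_\rho}\Omega=\partial_\rho A_\rho=O(\rho)$. So all terms containing $\Omega$ are $O(\rho)=O(\eps)$.

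For the remaining terms, write $\odot$ for the symmetrized product. Then
\begin{equation}\label{eq:hess}
\frac{\Hess(w\Phi)}{w\Phi}=\frac{\Hess\Phi}{\Phi}+\frac{(tw)''}{tw}\,dt^2
+\frac{w'}{w}\Bigl(\Hess t+2\,dt\odot d\log\frac\Phi t\Bigr).
\end{equation}
Write $t=\rho\,\mu(y,\rho^2)$. Since $\Hess\rho=\frac12\partial_\rho k_\rho=O(\rho)$ and $d\log(\Phi/\rho)=O(\rho)$, we have
\[
\Hess t=2\,d\rho\odot d\mu+O(\rho),\qquad
2\,dt\odot d\log\frac\Phi t=-2\,d\rho\odot d\mu+O(\rho).
\]
The last bracket in \eqref{eq:hess} is therefore $O(t)$, and its product with $w'/w$ is $O(\eps)$. Thus, in corresponding orthonormal frames,
\[
\Ric(k_w)=\Ric(k)-\frac{(tw)''}{tw}\,\bigl(dt^2\oplus|dt|^2\bigr)+O(\eps).
\]
As $(tw)''/(tw)\le\eps$ and $|dt|$ is bounded, the claim follows.
\end{proof}

\begin{proposition}\label{prop:smooth}
For all sufficiently small $\eps$, with $w$ as in Lemma~\ref{lem:w}, the manifold $M\setminus Z$ has a smooth metric with $\Ric>0$ which equals $h[\gamma^w]$ for $r\le r_1/2$. Furthermore, the metrics
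\[
\gamma^{w_s},\qquad w_s=(1-s)\,w+s\,m,\qquad 0\le s\le1,
\]
are smooth and satisfy $\Ric\ge(q-2)(1-\delta)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:smooth} to the orbifold sphere $\gamma^1$ and the functions $w_s$. It shows that $\gamma^{w_s}$ is smooth with $\Ric\ge q-2-c\eps$ for $t\le\eps$. For $t\ge\eps$ the function $w_s$ is constant, so $\gamma^{w_s}$ has constant curvature $1$ there. This proves the second assertion for small $\eps$.

Let $k$ be the metric of Proposition~\ref{prop:cone}, and let $\bar k$ be its average over the circle action near $D$. In an orbifold chart, expand $k$ in $\zeta$ and $\bar\zeta$. The terms of order at most $2$ have weights between $-4$ and $4$ under rotation. Since $k$ is invariant under $\Z/m$ and $m\ge5$, only terms of weight $0$ occur among them. Hence $k-\bar k$ vanishes to third order along $D$. Passing from $k$ to $\bar k$ by a cut-off in a sufficiently thin tube around $D$ is therefore a $C^2$-small change on the compact set $\{r\ge r_1/4\}$, by which we mean the complement of $\{r<r_1/4\}$. It does nothing where $r\le r_1$. So we may assume that $k$ is invariant near $D$.

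For $r\le r_1$, the coordinate $t$ of the link is the product of $|\zeta|$ with a positive invariant function. Using a partition of unity, extend it from $\{r\le r_1/2\}$ to such a function along the rest of $D$. Now form $k_w$. It equals $k$ where $t\ge\eps$. By Lemma~\ref{lem:smooth} it is smooth, and for small $\eps$ it has $\Ric>0$ on the compact set $\{r\ge r_1/2\}$. On $\{r\le r_1/2\}$ it equals $h[\gamma^w]$. Since $w\le m$, we have $\gamma^w\le ds_{q-1}^2$, and \eqref{eq:uniform} gives $\Ric>0$ there as well.
\end{proof}

Define $a>0$ by
\[
\operatorname{vol}(\gamma^w)=a^{q-1}\operatorname{vol}(ds_{q-1}^2).
\]
Since $w=1$ for $t\ge\eps$ and $w\le m$, we have $a\to m^{-1/(q-1)}$ as $\eps\to0$. By the hypothesis of Theorem~\ref{thm:orbifold}, we can fix $\eps$ so small that
\begin{equation}\label{eq:a}
a<\lambda(C).
\end{equation}

\subsection{Rounding the link}

\begin{proposition}\label{prop:round}
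Fix any metric connection on $\nu$. For all sufficiently small $r_2>0$, the complement $M\setminus\operatorname{int}D(\nu)$ has a metric with $\Ric>0$ which near the boundary has the form
\[
dr^2+a^2f^2\,ds_{q-1}^2+b^2g_Z,\qquad r\ge r_2,
\]
with respect to this connection.
\end{proposition}

\begin{proof}
The path $\gamma^{w_s}$ leads from $\gamma^w$ to $ds_{q-1}^2$, and its volume increases because $w\le m$. Rescale each member to the volume of $\gamma^w$. The scaling factors are at most $1$, so the lower Ricci bound is preserved. By Moser's argument \cite{Moser}, we can pull these metrics back by an isotopy starting at the identity so that they all have the same volume element. The isotopy is $G$-equivariant if it is generated by gradient fields, since these are determined by Poisson equations with invariant data. We obtain a smooth path $(\beta_s)$ of $G$-invariant metrics with a common volume element and
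\[
\Ric(\beta_s)\ge(q-2)(1-\delta)\beta_s,\qquad \beta_0=\gamma^w,\qquad \beta_1=\phi^*(a^2ds_{q-1}^2),
\]
where $\phi$ is equivariantly isotopic to the identity.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a large constant $L_1$, put $s(r)=\chi(\log(L/L_1))$. On $\{r\le r_1/2\}$ we replace $h[\gamma^w]$ by
\[
dr^2+f^2\beta_{s(r)}+b^2g_Z .
\]
This changes the metric only where $L\ge L_1$. We have $rs'=O(1/L)$ and $r^2s''=O(1/L)$, uniformly in $L_1$.

The vertical part of the shape operator acquires the summand $B=\frac12\beta^{-1}\partial_r\beta$, where $\beta=\beta_{s(r)}$. It is trace free, so $\tr S$ is unchanged, and its divergence is vertical. By \eqref{eq:levels} and \eqref{eq:oneill}, the Ricci tensor is $W[\beta]+O(1)$ plus the following terms:
\[
\begin{array}{ll}
\text{radial direction:} & -|B|^2=O(L^{-2}r^{-2}),\\[2pt]
\text{link directions:} & -B'-(\tr S)B=O(L^{-1}r^{-2}),\\[2pt]
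\text{radial--link entries:} & \dv B=O(L^{-1}r^{-2}).
\end{array}
\]
We compare them with the bounds of Lemma~\ref{lem:model}, recalling that $\delta$ is fixed and $\sigma=\frac12L^{-3/2}$. The first is $o(\sigma r^{-2})$ and the second is $o(r^{-2})$. The square of the third is $o(\sigma r^{-4})$, which is small compared with the product of the radial bound and the link bound. Hence $\Ric>0$ if $L_1$ is large.

For $L\ge eL_1$ the link is $\beta_1$. Applying $\phi$ fibrewise, we may assume that the metric is $h[a^2ds_{q-1}^2]$ there. This does not affect the identification of the boundary with $S(\nu)$ up to isotopy.

The link is now $O(q)$-invariant, so the model metric is defined for every metric connection on $\nu$. Interpolate linearly between the old and the prescribed connection on the shell $2r_2\le r\le4r_2$. At scale $r$ this changes the metric by $O(r)$, and so it changes the Ricci tensor by $O(1/r)$. By Lemma~\ref{lem:model} and \eqref{eq:margin}, positivity is preserved for small $r_2$. Finally, remove $\{r<r_2\}$.
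\end{proof}

\subsection{Inserting the caps and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
Write $\nu=P\times_H\R^q$. Any two Euclidean structures on $\nu$ are related by a bundle automorphism isotopic to the identity, so we may assume that this one is the structure used above. Choose a connection on $P$, and apply Proposition~\ref{prop:round} to the induced connection on $\nu$. Put
\[
\eta=a\,f(r_2),\qquad b_0=b(r_2).
\]
The boundary of $M\setminus\operatorname{int}D(\nu)$ has the metric $\eta^2ds_{q-1}^2+b_0^2g_Z$, and its outward normal is $-\partial_r$. Its second fundamental form is block diagonal, with
\begin{equation}\label{eq:outer}
\II_{\rm vert}=-\frac{f'}{f}>-\frac a\eta,\qquad
\II_{\rm hor}=-\frac{b'}{b}\ge\frac{\delta\,\sigma(r_2)}{n\,r_2}.
\end{equation}
The last quantity tends to $+\infty$ as $r_2\to0$.

Let $\varphi$ be the solution of $\Delta\varphi=-1$ on $C$ with $\varphi=0$ on $\partial C$. By uniqueness it is $H$-invariant. Equip $P\times_HC$ with the metric
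\[
\eta^2g_C+b_0^2\,e^{2\eta\varphi}g_Z,
\]
using the chosen connection. It induces the same metric on the boundary.

Multiply this metric by $\eta^{-2}$, and use dilated normal coordinates on $Z$ together with a radially parallel trivialization of $P$. In these charts it differs by $O(\eta^2)$ in $C^2$ from the warped product
\[
g_C+e^{2\eta\varphi}g_{\R^p}.
\]
The Ricci tensor of the warped product is block diagonal. It equals $\Ric(g_C)+O(\eta)$ along $C$, and along $\R^p$ it equals
\[
-\eta\,\Delta\varphi-p\,\eta^2|d\varphi|^2=\eta+O(\eta^2).
\]
So $P\times_HC$ has $\Ric>0$ when $r_2$, and hence $\eta$, is small.

The second fundamental form of its boundary is block diagonal as well. It is at least $\lambda(C)/\eta$ on vertical vectors, and at least $-\max|d\varphi|$ on horizontal vectors. By \eqref{eq:a} and \eqref{eq:outer}, the sum of the two second fundamental forms is positive definite for small $r_2$. Proposition~\ref{prop:glue} gives a Ricci-positive metric on $M[Z,C]$.

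For several centres, we apply Proposition~\ref{prop:cone} near each of them. In Proposition~\ref{prop:smooth} we choose one function $t$ which is the link coordinate near every centre, and one $\eps$ which is small enough for all of them. The remaining steps are again local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diffeomorphism type of $X[Z_\bullet,C_\bullet]$ is unchanged by an ambient isotopy of the centres, so we may assume that they lie in $D$. Choose $m\ge5$ with $m^{-1/(q_i-1)}<\lambda(C_i)$ for all $i$. By Proposition~\ref{prop:fano}, the orbifold $X_m$ has a Ricci-positive metric, and Theorem~\ref{thm:orbifold} applies.

Suppose that $D$ is ample and that all centres have dimension at most $d-2$. By the Lefschetz theorem the pair $(X,D)$ is $(d-1)$-connected. The inclusion of the union of the centres is therefore homotopic to a map into $D$. Since $\dim_\R D=2d-2>2(d-2)$, this map can be chosen to be an embedding. Homotopic embeddings of a closed manifold of dimension $k$ into a manifold of dimension at least $2k+2$ are isotopic. This gives the required isotopy.
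\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), take the centres to be points of $D$. For (b) and (c), the normal bundle of a centre is a complex vector bundle of rank at least $2$, and we use the unitary caps of Proposition~\ref{prop:caps}. In the situation of (d), Kreck's theorem \cite[Theorem~2]{Kreck} gives a diffeomorphism
\[
M\#\,k_1(S^d\times S^d)\cong X\#\,k_2(S^d\times S^d)
\]
for some $k_1$ and $k_2$. Since $S^d\times S^d$ has a core metric, part (a) shows that $M\#\,k(S^d\times S^d)$ is Ricci-positive for every $k\ge k_1$.
\end{proof}


\end{document}
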